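\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dB}{\dot{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dD}{\dot{\Delta}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\dS}{\dot{S}}
\newcommand{\tL}{\widetilde{L^{\infty}_T}}

\begin{document}
\title[Low Mach number limit for slowly decaying data]
{Low Mach number limit of the compressible Navier--Stokes system for large and slowly decaying data in critical Besov spaces}
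\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence at small Mach number, and convergence to the incompressible flow in scaling critical norms, for the compressible Navier--Stokes system in $\R^d$ with large ill-prepared data, assuming that the incompressible flow is global. No $L^2$-based condition is imposed. The acoustic part of the data may lie in $\dB^{d/q-1}_{q,1}$ for any $q<2d/(d-1)$. For $d\geq3$ we show by a counterexample that this threshold is sharp, and for $d\geq5$ we include the endpoint. In dimensions two and three, the incompressible part and the high frequencies of the density may lie in the critical $L^p$ spaces for all $p<2d$, which is the whole range of local well-posedness.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
This paper concerns the barotropic compressible Navier--Stokes system in $\R^d$, $d\geq2$, with Mach number $\eps>0$:
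\begin{equation}\label{eq:comp}
\begin{cases}
\partial_t\rho^\eps+\div(\rho^\eps u^\eps)=0,\\
\rho^\eps(\partial_tu^\eps+u^\eps\cdot\nabla u^\eps)+\eps^{-2}\nabla P(\rho^\eps)=\mathcal Lu^\eps,\\
(\rho^\eps,u^\eps)|_{t=0}=(\rho_\infty(1+\eps a_0),u_0).
\end{cases}
\end{equation}
Here $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\div$ with $\mu>0$ and $2\mu+\lambda>0$, and the pressure $P$ is smooth with $P'(\rho_\infty)>0$. Let $\QQ=-\nabla(-\Delta)^{-1}\div$ and $\PP=I-\QQ$. We call $(a_0,\QQ u_0)$ the acoustic part of the data. Our purpose is to determine how slowly large critical data may decay at infinity if the solutions are to exist globally and converge strongly as $\eps\to0$.

We first rewrite the system and review earlier work. After a change of units, $\rho_\infty=P'(1)=2\mu+\lambda=1$. With $\rho^\eps=1+\eps a^\eps$, system \eqref{eq:comp} becomes
\begin{equation}\label{eq:re}
\begin{cases}
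\partial_ta^\eps+\eps^{-1}\div u^\eps=-\div(a^\eps u^\eps),\\
\partial_tu^\eps-\mathcal Lu^\eps+\eps^{-1}\nabla a^\eps
=-u^\eps\cdot\nabla u^\eps-\mathcal J(\eps a^\eps)\mathcal Lu^\eps-\eps^{-1}\mathcal K(\eps a^\eps)\nabla a^\eps,\\
(a^\eps,u^\eps)|_{t=0}=(a_0,u_0),
\end{cases}
\end{equation}
where $\mathcal J(a)=a/(1+a)$ and $\mathcal K(a)=P'(1+a)/(1+a)-1$. The limit equation is
\begin{equation}\label{eq:NS}
\partial_tw-\mu\Delta w+\PP(w\cdot\nabla w)=0,\qquad\div w=0.
\end{equation}

For fixed $\eps$, system \eqref{eq:re} is locally well-posed in $\dB^{d/p}_{p,1}\times\dB^{d/p-1}_{p,1}$ for $p<2d$ \cite{D14} and ill-posed for $p\geq2d$ \cite{CMZ15,IO}. Global solutions for small data were constructed by Danchin \cite{D00} for $p=2$, and in \cite{ChD,CMZ10,Has} for $p\leq\min\{4,2d/(d-2)\}$ ($p<4$ if $d=2$) with the low frequencies in $\dB^{d/2-1}_{2,1}$. Guo--Song--Yang \cite{GSY} reached $p<6$ for $d=3$, and Chen--Guo \cite{CG} reached $p<\min\{2d,6d/(d-1)\}$. These two works place the low frequencies of the density and of the whole momentum in $\dB^s_{q,1}$, with $s=7/q-3$ and $s<\frac{3d}{2q}-\frac{d+1}2$ respectively. In the new range of $p$, these indices lie below the critical index $d/q-1$. The smallness conditions therefore degenerate as $\eps\to0$ and do not apply to fixed data in \eqref{eq:re}.

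The low Mach number limit in critical spaces goes back to Danchin \cite{D02}, who treated small critical data and large data with extra regularity. Danchin--He \cite{DH} treated small data in the $L^p$ range of \cite{ChD,CMZ10,Has}, keeping the low acoustic frequencies in $\dB^{d/2-1}_{2,1}$. The result closest to ours is due to Fujii \cite{F}. For arbitrarily large
\[
(a_0,u_0)\in(\dB^{\frac d2-1}_{2,1}\cap\dB^{\frac d2}_{2,1})\times\dB^{\frac d2-1}_{2,1}
\]
such that \eqref{eq:NS} has a global solution, he proved global existence for small $\eps$, convergence in critical norms, and a rate in weaker norms. Later work includes convergence in the $L^2$-based critical norm for small data \cite{Og}, the rotating system \cite{LLLY}, and the two-dimensional Korteweg system in Fourier--Besov spaces \cite{FL}. To our knowledge, the large data problem for \eqref{eq:re} has not been treated in critical spaces based on $L^p$ with $p>2$.

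We now state our results. The function spaces are defined in Section \ref{sec:pre}, and time norms are over $(0,\infty)$ unless indicated otherwise. Put
\[
p_2=4,\qquad p_3=6,\qquad p_d=\min\Big\{\frac{4d}{d-1},\frac{2d}{d-3}\Big\}\quad(d\geq4).
\]

\begin{thm}\label{thm:main}
Let $d\geq2$ and
\begin{equation}\label{range}
2\leq q<\frac{2d}{d-1},\qquad q<p<p_d,\qquad\text{and, if $d\geq3$,}\quad\frac1p<\frac2q-\frac12.
\end{equation}
Assume the following.
\begin{itemize}
\item[\bf(A1)] $a_0\in\dB^{\frac dq-1}_{q,1}\cap\dB^{\frac dp}_{p,1}$, $\QQ u_0\in\dB^{\frac dq-1}_{q,1}$ and $\PP u_0\in\dB^{\frac dp-1}_{p,1}$.
\item[\bf(A2)] Equation \eqref{eq:NS} has a solution with $w(0)=\PP u_0$ and
\begin{equation}\label{class-w}
w\in C([0,\infty);\dB^{\frac dp-1}_{p,1})\cap L^1(\dB^{\frac dp+1}_{p,1}).
\end{equation}
\end{itemize}
Then, for all sufficiently small $\eps$, system \eqref{eq:re} has a unique global solution with
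\begin{equation}\label{class}
a^\eps\in C([0,\infty);\dB^{\frac dp-1}_{p,1}\cap\dB^{\frac dp}_{p,1}),\qquad
u^\eps\in C([0,\infty);\dB^{\frac dp-1}_{p,1})\cap L^1(\dB^{\frac dp+1}_{p,1})
\end{equation}
and $\inf\rho^\eps>0$. As $\eps\to0$,
\begin{equation}\label{conv}
\begin{split}
\mathcal E^\eps:={}&\eps\|a^\eps\|_{L^\infty(\dB^{\frac dp}_{p,1})}
+\|(a^\eps,\QQ u^\eps)\|_{L^2(\dB^{\frac dp}_{p,1})}
+\|\QQ u^\eps\|_{L^1(\dB^{\frac dp+1}_{p,1})}\\
&+\|\PP u^\eps-w\|_{L^\infty(\dB^{\frac dp-1}_{p,1})\cap L^1(\dB^{\frac dp+1}_{p,1})}\longrightarrow0.
\end{split}
\end{equation}
Moreover, for some $\eta=\eta(d,p,q)>0$ and some $C$ independent of $\eps$,
\begin{equation}\label{rate}
\mathcal R^\eps_\eta:=\|(a^\eps,\QQ u^\eps)\|_{L^2(\dB^{\frac dp-\eta}_{p,1})}
+\|\PP u^\eps-w\|_{L^\infty(\dB^{\frac dp-1-\eta}_{p,1})\cap L^1(\dB^{\frac dp+1-\eta}_{p,1})}\leq C\eps^\eta.
\end{equation}
If $d\geq5$, all assertions except \eqref{rate} also hold at the endpoint $(p,q)=(\frac{2d}{d-3},\frac{2d}{d-1})$.
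\end{thm}

The upper bound on $q$ cannot be improved.

\begin{thm}\label{thm:sharp}
Let $d\geq3$ and $u_0=0$. There is a smooth function $a_0$, belonging to $\dB^s_{q,1}$ for all $s\in\R$ and all $q>2d/(d-1)$, such that \eqref{eq:re} has a global solution for every $0<\eps\leq1/8$, but
\[
\liminf_{\eps\to0}\int_0^1\!\!\int_{|x|<1}|a^\eps|\,dx\,dt>0,\qquad
\liminf_{\eps\to0}\int_0^1\!\!\int_{|x|<1}|u^\eps|\,dx\,dt>0.
\]
Since $w=0$ here, strong convergence fails even locally in $L^1$.
\end{thm}

Away from the endpoint, Theorem \ref{thm:main} follows from an estimate which holds for every $\eps>0$ and allows the data to depend on $\eps$. It uses exponents satisfying
\begin{equation}\label{pq}
2\leq q<p<2d,\qquad p\leq2q,\qquad\frac1q-\frac1p\leq\frac1d,
\end{equation}
and
\begin{equation}\label{reta}
\begin{cases}
r=p,\quad 0<\eta<\frac12\big(\frac1q-\frac1p\big)&\text{if }d=2,\\[1mm]
r>q,\quad\frac1r\leq\frac{d-1}2\big(\frac12-\frac1p\big),\quad0<\eta<\frac1r-(d-1)\big(\frac12-\frac1q\big)&\text{if }d\geq3.
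\end{cases}
\end{equation}

\begin{thm}\label{thm:stab}
Assume \eqref{pq} and \eqref{reta}, and let $K\geq0$. There are $\delta_1,C>0$, depending only on $d,p,q,r,\eta,\mu,P$ and $K$, with the following property. Let $w$ solve \eqref{eq:NS} in the class \eqref{class-w}, with $\|w\|_{L^\infty(\dB^{d/p-1}_{p,1})\cap L^1(\dB^{d/p+1}_{p,1})}\leq K$. Let $\eps>0$, $a_0\in\dB^{d/p-1}_{p,1}\cap\dB^{d/p}_{p,1}$ and $u_0\in\dB^{d/p-1}_{p,1}$, and suppose that
\begin{align*}
\mathcal D^\eps:={}&\eps^\eta\|(a_0,\QQ u_0)\|^{\ell;1/\eps}_{\dB^{\frac dq-1+\eta}_{q,1}}
+\eps\|a_0\|^{h;1/\eps}_{\dB^{\frac dp}_{p,1}}
+\|\QQ u_0\|^{h;1/\eps}_{\dB^{\frac dp-1}_{p,1}}
+\|\PP u_0-w(0)\|_{\dB^{\frac dp-1}_{p,1}}\\
&+\sum_{j\in\mathbb Z}\min\{1,(\eps2^j)^\eta\}\,2^{(\frac dq-1)j}\|\dD_j\QQ(w\cdot\nabla w)\|_{L^1(L^q)}\leq\delta_1.
\end{align*}
Then \eqref{eq:re} has a unique global solution in the class \eqref{class} with $\inf\rho^\eps>0$, and
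\[
\mathcal E^\eps+\|(a^\eps,\QQ u^\eps)\|_{L^r(\dB^{\frac dp-1+\frac2r}_{p,1})}\leq C\mathcal D^\eps.
\]
If also $\eta<2d/p-1$ and $w(0)=\PP u_0$, then
$\mathcal R^\eps_\eta\leq C\eps^\eta\big(1+\|(a_0,\QQ u_0)\|^{\ell;1/\eps}_{\dB^{d/q-1}_{q,1}}\big)$.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] The lower bounds on $p$ in \eqref{range} do not restrict the data. Indeed, (A1) and (A2) become weaker as $p$ increases, and the lower bounds hold for $p$ close to $p_d$. Thus all data with $q<2d/(d-1)$ and $p<p_d$ are covered. The hypotheses of \cite{F} imply ours with $q=2$.
\item[(2)] For $d=2$, (A2) follows from (A1) by \cite[Proposition 3.1]{HPZ}. Hence every datum in $(\dB^{2/q-1}_{q,1}\cap\dB^{2/q}_{q,1})\times\dB^{2/q-1}_{q,1}$ with $2\leq q<4$ gives a global solution for small $\eps$. For $d=2,3$, we have $p_d=2d$, so $p$ runs through the whole range of local well-posedness.
\item[(3)] For acoustic data with Fourier support in an annulus, decay like $|x|^{-s}$ suffices for every $s>(d-1)/2$. The $L^2$ theory covers $s>d/2$. The function in Theorem \ref{thm:sharp} decays like $|x|^{-(d-1)/2}$.
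\item[(4)] With $w=0$ and $\eps=1$, Theorem \ref{thm:stab} is a small data result with no extra low frequency condition on $\PP u_0$. For example, if $d=3$ and $\rho_0=1$, every small divergence-free $u_0\in\dB^{3/p-1}_{p,1}$ with $p<6$ gives a global solution. This is not contained in \cite{GSY,CG}. Those papers do allow larger $q$, and \cite{CG} allows larger $p$ when $d\geq4$.
\item[(5)] We do not decide the endpoint $q=2d/(d-1)$ for $d=3,4$. We also do not claim that $p_d$ is optimal for $d\geq4$.
\end{itemize}
\end{rem}

We describe the proof. At frequency $2^j\ll1/\eps$, an acoustic wave travels $N=(\eps2^j)^{-1}$ wavelengths before viscosity damps it. For $q>2$, its $L^q$ norm can grow by a power of $N$, so the uniform energy bound used in \cite{F} is not available. We work with space-time norms instead. For $q<2d/(d-1)$, the wave generated by an $L^q$ source is smaller than its critical size by a factor $N^{-\eta}$ in $L^r_tL^p_x$. A commutator estimate places all nonlinear terms in $L^q$, except products of a low frequency coefficient with an acoustic wave.

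These products are the main difficulty. For $d\geq3$, we split the coefficient at the relative frequency $N^{-1/2}$. The lower part respects the decomposition of the wave into angular sectors of width $N^{-1/2}$, and the $\ell^qL^q$ norm over these sectors is stable under the wave flow. The upper part sends the product into $L^2$, with a loss which decoupling keeps within the gain from the Strichartz estimate. Measuring waves in the sum of the two spaces closes the estimates for all $q<2d/(d-1)$.

Several tools come from earlier work. The reduction of the low frequency semigroup to the wave group is in \cite{GSY}, and local smoothing estimates were applied to it in \cite{CG}. The sector norm is a single-frequency version of the norms used by Rozendaal \cite{Roz} and Rozendaal--Schippa \cite{RS}. Using dispersion to weaken the smallness condition on the acoustic data appears in \cite{FZZ}, commutator estimates with $\QQ$ are used in \cite{DH}, and we subdivide time according to $w$ as in \cite{F}. We rely on the theorems of Bourgain--Demeter \cite{BD} and, for $d=2$, Guth--Wang--Zhang \cite{GWZ}. We do not use the recently announced proof of the local smoothing conjecture for $d\geq3$ (see \cite{Wang}).

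Section \ref{sec:pre} fixes notation and proves the commutator estimate. Sections \ref{sec:lin} and \ref{sec:nonlin} contain the linear and nonlinear estimates. Section \ref{sec:apriori} gives the global bounds, and Section \ref{sec:pf} proves the theorems. The letter $C$ denotes constants which may change from line to line and never depend on $\eps$, $N$, $j$ or $T$.

\section{Preliminaries}\label{sec:pre}
The spectrum of a distribution is the support of its Fourier transform. Let $(\dD_j)_{j\in\mathbb Z}$ be a radial Littlewood--Paley decomposition, with the symbol of $\dD_j$ supported in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$. Put $\dS_j=\sum_{k\leq j}\dD_k$, $\tD_j=\sum_{|k-j|\leq1}\dD_k$ and $\Lambda=\sqrt{-\Delta}$. We use the homogeneous Besov spaces of \cite{BCD}, with
\[
\|f\|_{\dB^s_{p,1}}=\sum_j2^{sj}\|\dD_jf\|_{L^p},\qquad
\|f\|_{\tL\dB^s_{p,1}}=\sum_j2^{sj}\|\dD_jf\|_{L^\infty_TL^p},
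\]
where $L^r_TX=L^r(0,T;X)$. The superscripts $\ell;\alpha$ and $h;\alpha$ restrict the sums to $2^j<\alpha$ and $2^j\geq\alpha$ respectively. From now on \eqref{pq} is assumed, and we write
\[
\cB^s=\dB^{\frac dp+s}_{p,1},\qquad|f|_s=\|f\|_{\cB^s},\qquad
\sigma=\frac12-\frac1p,\qquad\kappa=\frac12-\frac1q,\qquad\beta=(d-1)\kappa.
\]
Note that $\cB^0\hookrightarrow L^\infty$ and $-1>-2d/p$. The following estimates are standard; see \cite[Chapter 2]{BCD} and \cite[Appendix]{DX}.

\begin{lemm}\label{lem:std}
\begin{itemize}
\item[(1)] If $s_1,s_2\leq0$ and $s_1+s_2>-2d/p$, then $|fg|_{s_1+s_2}\leq C|f|_{s_1}|g|_{s_2}$.
\item[(2)] There is $c_0>0$ such that $|a|_0\leq c_0$ implies $\|a\|_{L^\infty}\leq1/2$ and $|\mathcal J(a)|_s+|\mathcal K(a)|_s\leq C_s|a|_s$ for $-2d/p<s\leq0$.
\item[(3)] $\sum_j2^{dj/p}\|[u\cdot\nabla,\dD_j]a\|_{L^p}\leq C|u|_1|a|_0$.
\item[(4)] If $\partial_tv-\mu\Delta v=g$, then $\|v\|_{\tL\cB^s\cap L^1_T\cB^{s+2}}\leq C(|v(0)|_s+\|g\|_{L^1_T\cB^s})$.
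\end{itemize}
\end{lemm}

Define $m$ by $1/m=1/q-1/p$. By \eqref{pq}, $m\geq p$ and $m\geq d$. Bernstein's inequality therefore gives
\begin{equation}\label{low-m}
\|\dS_jh\|_{L^m}\leq C\sum_{k\leq j}2^{(1-\frac dm)k}2^{(\frac dp-1)k}\|\dD_kh\|_{L^p}\leq C2^{(1-\frac dm)j}|h|_{-1}.
\end{equation}
The next lemma shows that a product of two $L^p$-based functions is $L^q$-based, apart from one explicit term.

\begin{lemm}\label{lem:comm}
Let $A\in\{I,\QQ\}$ and let $b$ be scalar. Then
\[
\sum_{j\in\mathbb Z}2^{(\frac dq-1)j}\big\|A\dD_j(bh)-\dS_{j-4}b\;A\dD_jh\big\|_{L^q}\leq C|b|_0|h|_{-1}.
\]
\end{lemm}
\begin{proof}
Put $b_k=2^{dk/p}\|\dD_kb\|_{L^p}$ and $h^{(k)}=\sum_{|l-k|\leq2}\dD_lh$. By inspection of the spectra, the function to be estimated equals
\[
[A\dD_j,\dS_{j-4}b]h^{(j)}+\sum_{|k-j|\leq3}A\dD_j(\dD_kb\,\dS_{j+5}h)+\sum_{k\geq j+4}A\dD_j(\dD_kb\,h^{(k)}).
\]
Denote the three terms by $I_j$, $II_j$ and $III_j$. The kernel of $A\dD_j$ is $2^{dj}\varphi(2^jx)$ with $\varphi$ Schwartz. The mean value formula and \eqref{low-m} give
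\[
\|I_j\|_{L^q}\leq C2^{-j}\|\dS_{j-4}\nabla b\|_{L^m}\|h^{(j)}\|_{L^p}\leq C2^{-dj/m}|b|_0\|h^{(j)}\|_{L^p}.
\]
H\"older's inequality and \eqref{low-m} give
\[
2^{(\frac dq-1)j}\|II_j\|_{L^q}\leq C|h|_{-1}\sum_{|k-j|\leq3}b_k.
\]
Bernstein's inequality from $L^{p/2}$ to $L^q$ gives
\[
2^{(\frac dq-1)j}\|III_j\|_{L^q}\leq C|h|_{-1}\sum_{k\geq j+4}2^{(\frac{2d}p-1)(j-k)}b_k.
\]
Since $d/q-d/m=d/p$ and $2d/p>1$, summation over $j$ proves the lemma.
\end{proof}

\section{Linear analysis}\label{sec:lin}
In Sections \ref{sec:lin}--\ref{sec:apriori} we take $\eps=1$, and a superscript $h$ restricts a norm to the blocks $j\geq-1$. Consider
\begin{equation}\label{eq:lin}
\partial_ta+\div u=f,\qquad\partial_tu-\mathcal Lu+\nabla a=g.
\end{equation}
Put $U=(a,\QQ u)$ and $U_j=(a_j,u_j)=\dD_jU$. Let $G(t)$ be the operator which maps $(a,u)(0)$ to $U(t)$ when $f=g=0$. If the Mach number is $1/N$ instead of $1$, the Fourier transform of $(a,\Lambda^{-1}\div u)$ evolves by the matrix
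\begin{equation}\label{matrix}
\begin{pmatrix}0&-N|\xi|\\N|\xi|&-|\xi|^2\end{pmatrix}.
\end{equation}

We begin with the high frequencies.

\begin{lemm}\label{lem:high}
For every vector field $b$, solutions of \eqref{eq:lin} satisfy
\begin{align*}
&\|a\|^h_{\tL\cB^0\cap L^1_T\cB^0}+\|\QQ u\|^h_{\tL\cB^{-1}\cap L^1_T\cB^1}\leq C\big(|a(0)|^h_0+|\QQ u(0)|^h_{-1}\big)\\
&\qquad+C\int_0^T\Big(|(f,\QQ g)|^h_{-1}+\sum_{j\geq-1}2^{\frac dpj}\|\dD_jf+b\cdot\nabla a_j\|_{L^p}+\|\div b\|_{L^\infty}|a|_0\Big)dt.
\end{align*}
\end{lemm}
\begin{proof}
For the blocks $j\geq j_0$, with a suitable $j_0=j_0(d)$, this is \cite[Lemma 3.2]{F} with $\eps=1$ and $s=d/p-1$. It rests on the effective velocity method of \cite{Has}.

Consider the finitely many remaining blocks. The matrix \eqref{matrix} with $N=1$ has trace $-|\xi|^2$ and determinant $|\xi|^2$. On a compact annulus its eigenvalues therefore stay in a compact subset of the open left half-plane. Its exponential decays exponentially in $t$, together with all $\xi$-derivatives. Hence $\|G(t)\tD_j\|_{L^p\to L^p}\leq Ce^{-ct}$ for $-1\leq j<j_0$, and Duhamel's formula gives the claim.
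\end{proof}

Each low frequency block will be rescaled to frequency one. For $N\geq4$, let $G_N(t)$ be the analogue of $G(t)$ at Mach number $1/N$, composed with $\tD_0^2$. The eigenvalues of \eqref{matrix} are
\[
z_\pm=-\tfrac12|\xi|^2\pm iN|\xi|\sqrt{1-|\xi|^2/(4N^2)}.
\]
On $1/4\leq|\xi|\leq4$, the spectral projections and the functions $z_\pm\mp iN|\xi|$ are bounded with all their derivatives, uniformly in $N$. Also $\operatorname{Re}z_\pm\leq-1/32$ there. It follows that
\begin{equation}\label{reduction}
G_N(t)h=\sum_\pm H_\pm(t)*e^{\pm iNt\Lambda}\tD_0h,\qquad\|H_\pm(t)\|_{L^1}\leq Ce^{-t/64},
\end{equation}
with matrix kernels $H_\pm$.

\begin{df}\label{df:adm}
Let \eqref{pq} hold, $2\leq r<\infty$ and $\eta\geq0$. For $N\geq4$, let $Y_N$ be one of the spaces $L^p$, $L^2$ or $L^q+L^2$, equipped with an equivalent translation invariant norm which may depend on $N$. Put
\[
\|V\|_{Z_N}=N^\eta\|V\|_{L^1(L^p)\cap L^r(L^p)}+N^{\eta-1}\|V\|_{L^\infty(L^p)}+\|V\|_{L^{r'}(Y_N)}.
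\]
We call $(p,q,r,\eta)$ \emph{admissible} if the spaces $Y_N$ can be chosen so that, uniformly in $N$ and for scalar $b$,
\begin{align}
\|G_N(\cdot)h\|_{Z_N}&\leq C\|h\|_{L^q},\label{H1}\\
\|G_N(\cdot)(\dS_{-4}b\;\tD_0h)\|_{Z_N}&\leq C|b|_{-1+\frac2r}\|h\|_{Y_N}.\label{H2}
\end{align}
\end{df}

By \eqref{reduction} and translation invariance, it suffices to check \eqref{H1} and \eqref{H2} for the scalar operators
\[
E(t)=e^{-ct}e^{\pm iNt\Lambda}\tD_0.
\]
We write the proofs for the plus sign. All our bounds for $E$ hold for every $c>0$, so H\"older's inequality always allows us to lower the time exponent. We use the following three theorems, in which $\gamma>0$ is arbitrary.

\smallskip\noindent
{\it Strichartz estimates} \cite{KT}. Let $2\leq\bar r\leq\infty$, $2\leq\bar p<\infty$ and $\frac1{\bar r}\leq\frac{d-1}2(\frac12-\frac1{\bar p})$. If the spectrum of $h$ lies in a fixed annulus, then
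\begin{equation}\label{str}
\|e^{iNt\Lambda}h\|_{L^{\bar r}(\R;L^{\bar p})}\leq CN^{-1/\bar r}\|h\|_{L^2}.
\end{equation}

\noindent
{\it Local smoothing in the plane} \cite{GWZ}. For $d=2$,
\begin{equation}\label{gwz}
\|e^{it\Lambda}h\|_{L^4([1,2]\times\R^2)}\leq C_\gamma\|h\|_{W^{\gamma,4}}.
\end{equation}

\noindent
{\it Decoupling} \cite[Theorem 1.2]{BD}. Let $q_*=2(d+1)/(d-1)$, and let $\Theta$ be a maximal $N^{-1/2}$-separated subset of $S^{d-1}$. Suppose that $F_\theta$, $\theta\in\Theta$, has spectrum in
\[
\big\{(\tau,\xi):\ |\xi|\sim1,\ \big|\tau-|\xi|\big|\leq N^{-1},\ \big|\xi/|\xi|-\theta\big|\leq CN^{-1/2}\big\}.
\]
Then
\begin{equation}\label{dec}
\Big\|\sum_\theta F_\theta\Big\|_{L^{q_*}(\R^{1+d})}\leq C_\gamma N^\gamma\Big(\sum_\theta\|F_\theta\|^2_{L^{q_*}(\R^{1+d})}\Big)^{1/2}.
\end{equation}

We have $\#\Theta\leq CN^{(d-1)/2}$. Take the usual smooth partition of unity on the sphere subordinate to the caps of radius $2N^{-1/2}$ centered at $\Theta$. Extend it homogeneously and multiply by a radial cutoff equal to $1$ on $1/8\leq|\xi|\leq8$. Denote the resulting multipliers by $\Pi_\theta$. Let $\widetilde\Pi_\theta$ be similar multipliers with larger supports and $\widetilde\Pi_\theta\Pi_\theta=\Pi_\theta$.

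In coordinates with $\theta=e_1$, substitute $\xi=(\zeta_1,N^{-1/2}\zeta')$. The symbols then have support in a fixed ball. They are bounded with all their $\zeta$-derivatives, and so is the phase $N(|\xi|-\xi_1)$ on their support. The linear phase $Nt\xi_1$ only translates the kernel. Thus, as in \cite{SSS}, for some $L=L(d)$,
\begin{equation}\label{sss}
\|\Pi_\theta\|_{L^s\to L^s}\leq C,\qquad
\|e^{iNt\Lambda}\widetilde\Pi_\theta\|_{L^s\to L^s}\leq C(1+|t|)^L\qquad(1\leq s\leq\infty).
\end{equation}
Define the translation invariant seminorm
\[
\|h\|_{D_N}=\Big(\sum_{\theta\in\Theta}\|\Pi_\theta h\|^q_{L^q}\Big)^{1/q}.
\]

\begin{lemm}\label{lem:sector}
We have
\begin{equation}\label{D1}
\begin{gathered}
\|h\|_{D_N}\leq C\|h\|_{L^q},\qquad\|\tD_0h\|_{L^q}\leq CN^\beta\|h\|_{D_N},\\
\|e^{iNt\Lambda}h\|_{D_N}\leq C(1+|t|)^L\|h\|_{D_N}.
\end{gathered}
\end{equation}
If the spectrum of $b$ lies in $\{|\xi|\leq2N^{-1/2}\}$, then
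\begin{equation}\label{D2}
\|b\,\tD_0h\|_{D_N}\leq C\|b\|_{L^\infty}\|h\|_{D_N}.
\end{equation}
\end{lemm}
\begin{proof}
The map $h\mapsto(\Pi_\theta h)_\theta$ is bounded from $L^s$ to $\ell^sL^s$ for $s=2$ and $s=\infty$. The map $(h_\theta)\mapsto\sum_\theta\widetilde\Pi_\theta h_\theta$ from $\ell^sL^s$ to $L^s$ has norm at most $C$ for $s=2$, and at most $CN^{(d-1)/2}$ for $s=\infty$. Interpolation gives the first two bounds in \eqref{D1}. The third follows from \eqref{sss}.

For \eqref{D2}, write $\tD_0h=\sum_\theta\tD_0\Pi_\theta h$. The function $\Pi_{\theta'}(b\,\tD_0\Pi_\theta h)$ vanishes unless $|\theta-\theta'|\leq CN^{-1/2}$. Its $L^q$ norm is at most $C\|b\|_{L^\infty}\|\Pi_\theta h\|_{L^q}$. Each $\theta$ has boundedly many such neighbors, which proves \eqref{D2}.
\end{proof}

\begin{lemm}\label{lem:dec}
Let $d\geq3$, $2<q\leq2d/(d-1)$, $\frac\beta2\leq\frac1{\bar r}<\frac1q$ and $\frac1{\bar r}\leq\frac{d-1}2(\frac12-\frac1{\bar p})$. Then, for every $\gamma>0$,
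\begin{equation}\label{D3}
\|E(\cdot)h\|_{L^{\bar r}(L^{\bar p})}\leq C_\gamma N^{\beta-\frac1{\bar r}+\gamma}\|h\|_{D_N}.
\end{equation}
If $d\geq4$ and $q=2d/(d-1)$, then also
\begin{equation}\label{D4}
\|E(\cdot)h\|_{L^q(L^{\frac{2d}{d-3}})}\leq C\|h\|_{D_N}.
\end{equation}
\end{lemm}
\begin{proof}
Consider $\mathcal T(h_\theta)=\sum_\theta e^{iNt\Lambda}\widetilde\Pi_\theta h_\theta$ for $t\in(0,1)$. By \eqref{str} and orthogonality,
\[
\|\mathcal T\|_{\ell^2L^2\to L^{r_0}L^{p_0}}\leq CN^{-1/r_0},\qquad\frac1{r_0}=\frac{d-1}2\Big(\frac12-\frac1{p_0}\Big),\quad2<r_0\leq\infty.
\]
Let $\chi$ be a Schwartz function with spectrum in $[-1,1]$ and $|\chi|\geq1$ on $[0,1]$. After a dilation in time, \eqref{dec} applies to the functions $\chi(t)e^{iNt\Lambda}\widetilde\Pi_\theta h_\theta$. With \eqref{sss} and H\"older's inequality in $\theta$, it gives
\[
\|\mathcal T\|_{\ell^{q_*}L^{q_*}\to L^{q_*}L^{q_*}}\leq C_\gamma N^\gamma(\#\Theta)^{\frac12-\frac1{q_*}}\leq C_\gamma N^{\frac1{q_*}+\gamma}.
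\]
We apply the Riesz--Thorin theorem for mixed norms, with weight $\vartheta=(d+1)\kappa\in(0,1)$ on the second bound. The domain is then $\ell^qL^q$, and $\vartheta/q_*=\beta/2$. The time exponent satisfies
\[
\frac1{\bar r}=\frac\beta2+\frac{1-\vartheta}{r_0},
\]
and this takes every value in $[\beta/2,1/q)$. Both target pairs lie on the line $\frac1{\bar r}=\frac{d-1}2(\frac12-\frac1{\bar p})$, so the interpolated pair does too. The power of $N$ is at most $\frac\beta2-\frac{1-\vartheta}{r_0}+\gamma=\beta-\frac1{\bar r}+\gamma$.

Taking $h_\theta=\Pi_\theta\tD_0h$ gives \eqref{D3} on the time interval $(0,1)$. Larger $\bar p$ follow from Bernstein's inequality. On $(n,n+1)$ we apply this bound to $e^{iNn\Lambda}h$. By \eqref{D1} we lose a factor $C(1+n)^L$, which is summable against $e^{-cn}$.

For \eqref{D4}, we interpolate instead between
\[
\|\mathcal T\|_{\ell^2L^2\to L^2L^{\frac{2(d-1)}{d-3}}}\leq CN^{-\frac12}\quad\text{and}\quad\|\mathcal T\|_{\ell^\infty L^\infty\to L^\infty L^\infty}\leq CN^{\frac{d-1}2},
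\]
which follow from \eqref{str} and \eqref{sss}. With weights $(d-1)/d$ and $1/d$, the powers of $N$ cancel.
\end{proof}

\begin{prop}\label{prop:adm}
The quadruple $(p,q,r,\eta)$ is admissible in each of the following cases.
\begin{itemize}
\item[(a)] Conditions \eqref{pq} and \eqref{reta} hold.
\item[(b)] $d\geq5$, $p=\frac{2d}{d-3}$, $q=r=\frac{2d}{d-1}$ and $\eta=0$.
\item[(c)] $d\geq3$, $q=2<p<\min\{4,\frac{2d}{d-2}\}$, $\frac2r=1-d\sigma$ and $\eta=0$. Here one can take $Y_N=L^p$.
\end{itemize}
\end{prop}
\begin{proof}
Condition \eqref{pq} holds in (b) and (c) by direct inspection. Put $b_k=2^{(d/p-1+2/r)k}\|\dD_kb\|_{L^p}$. By Bernstein's inequality,
\begin{equation}\label{bk}
\|\dD_kb\|_{L^s}\leq C2^{(1-\frac2r-\frac ds)k}b_k\qquad(p\leq s\leq\infty).
\end{equation}

{\it Step 1. Case (a) with $d\geq3$, and case (b).} Here $q\leq r$ and $\eta+\beta\leq1/r$. In particular $\beta\leq1/q$, that is, $\kappa\leq1/(2d)$. Suppose first that $q>2$, and define
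\[
\|h\|_{Y_N}=\inf_{h=h_1+h_2}\Big\{\|h_1\|_{D_N}+N^{-\frac{d\kappa}2}\|h_1\|_{L^q}+N^{-\beta}\|h_2\|_{L^2}\Big\}.
\]
We claim that
\begin{equation}\label{two}
\|E(\cdot)h\|_{Z_N}\leq C\|h\|_{D_N},\qquad\|E(\cdot)h\|_{Z_N}\leq CN^{-\beta}\|h\|_{L^2}.
\end{equation}
The second bound follows from \eqref{str}, conservation of the $L^2$ norm, Bernstein's inequality and $\eta+\beta\leq1/r$.

For the first bound, the $L^r(L^p)$ and $L^1(L^p)$ norms are estimated by \eqref{D3} with small $\gamma$ in case (a), and by \eqref{D4} in case (b). By \eqref{D1}, the $L^\infty(L^p)$ norm is at most $CN^\beta\|h\|_{D_N}$, and the $L^{r'}(D_N)$ norm is at most $C\|h\|_{D_N}$. Finally, \eqref{D3} with $\bar p=q$, $1/\bar r=\beta/2$ and $\gamma=\kappa/2$ gives
\[
\|E(\cdot)h\|_{L^{r'}(L^q)}\leq CN^{\frac{d\kappa}2}\|h\|_{D_N}.
\]
This proves \eqref{two}, and \eqref{H1} follows from \eqref{D1}.

To prove \eqref{H2}, write $\dS_{-4}b=b'+b''$, where $b'$ is the sum of the blocks with $2^k\leq N^{-1/2}$. Since $r\geq2$, \eqref{bk} gives
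\[
\|b'\|_{L^\infty}+\|b''\|_{L^\infty}\leq C|b|_{-1+\frac2r}.
\]
We also have $1/\kappa\geq2d>p$ and $1-2/r\geq2\kappa$. Hence \eqref{bk} gives
\[
\|b''\|_{L^{1/\kappa}}\leq C\sum_{N^{-1/2}<2^k\leq1}2^{-(d-2)\kappa k}b_k\leq CN^{\frac{(d-2)\kappa}2}|b|_{-1+\frac2r}.
\]
Let $h=h_1+h_2$. By \eqref{D2} and H\"older's inequality with $\kappa+1/q=1/2$,
\begin{align*}
\|b'\tD_0h_1\|_{D_N}&\leq C|b|_{-1+\frac2r}\|h_1\|_{D_N},\\
N^{-\beta}\|b''\tD_0h_1\|_{L^2}&\leq C|b|_{-1+\frac2r}N^{-\frac{d\kappa}2}\|h_1\|_{L^q},\\
N^{-\beta}\|\dS_{-4}b\,\tD_0h_2\|_{L^2}&\leq C|b|_{-1+\frac2r}N^{-\beta}\|h_2\|_{L^2}.
\end{align*}
In the middle line we used $\beta-(d-2)\kappa/2=d\kappa/2$. Applying \eqref{two} to the three pieces and taking the infimum proves \eqref{H2}.

If $q=2$, we take $Y_N=L^2$. Only the second bound in \eqref{two} and the estimate for $h_2$ are then needed.

{\it Step 2. Case (a) with $d=2$, and case (c).} Take $Y_N=L^p$. In both cases $p<4$ and $2/r=1-d\sigma$. By \eqref{bk} with $s=1/\sigma\geq p$, and by Bernstein's and H\"older's inequalities,
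\[
\|\dS_{-4}b\,\tD_0h\|_{L^q}\leq C\|\dS_{-4}b\,\tD_0h\|_{L^2}\leq C|b|_{-1+\frac2r}\|h\|_{L^p}.
\]
So \eqref{H2} follows from \eqref{H1}. In case (c), \eqref{H1} follows from conservation of the $L^2$ norm and Bernstein's inequality.

Let $d=2$. For $N\tau\geq1$, rescaling \eqref{gwz} gives
\[
\|e^{iNt\Lambda}\tD_0h\|_{L^4([\tau,2\tau]\times\R^2)}\leq C_\gamma\tau^{1/4}(1+N\tau)^\gamma\|h\|_{L^4}.
\]
For $N\tau\leq1$ the same bound holds because the kernel is uniformly integrable. Summing over dyadic $\tau$, we get $\|Eh\|_{L^4(L^4)}\leq C_\gamma N^\gamma\|h\|_{L^4}$. By \eqref{str}, we also have
\[
\|Eh\|_{L^s(L^s)}\leq CN^{-\frac12(\frac12-\frac1s)}\|h\|_{L^2}\qquad(2\leq s\leq4).
\]
Choose $s$ by $(1-4\kappa)(\frac12-\frac1s)=\frac1q-\frac1p$. Since $q<p<4$, we have $2<s<4$. Interpolation with weight $4\kappa$ on the $L^4$ bound yields
\[
\|Eh\|_{L^p(L^p)}\leq C_\gamma N^{-\frac12(\frac1q-\frac1p)+\gamma}\|h\|_{L^q}.
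\]
Together with $\|Eh\|_{L^\infty(L^p)}\leq CN^\beta\|h\|_{L^q}$, which follows from \eqref{D1}, this proves \eqref{H1}.
\end{proof}

We now undo the rescaling. Fix an admissible quadruple. For $j\leq-2$ and $N=2^{-j}$, put $h^{[j]}(x)=Nh(Nx)$ and
\begin{gather*}
\langle h\rangle_j=\|G_N(\cdot)h^{[j]}\|_{Z_N},\qquad\|h\|_{Y(j)}=\|h^{[j]}\|_{Y_N},\\
\|V\|_{Z(j,T)}=2^{(\frac dp-\eta)j}\Big(2^j\|V\|_{L^1_TL^p}+2^{(\frac2r-1)j}\|V\|_{L^r_TL^p}+\|V\|_{L^\infty_TL^p}\Big)+2^{\frac{2j}{r'}}\|V\|_{L^{r'}_TY(j)}.
\end{gather*}
The last quantity is the $Z_N$ norm of $NV(N^2t,Nx)$, restricted to $t<T/N^2$.

\begin{lemm}\label{lem:low}
Let $j\leq-2$. Solutions of \eqref{eq:lin} satisfy $\|G(\cdot)U_j(0)\|_{Z(j,\infty)}=\langle U_j(0)\rangle_j$ and
\begin{equation}\label{duh}
\|U_j-G(\cdot)U_j(0)\|_{Z(j,T)}\leq\int_0^T\langle\dD_j(f,\QQ g)\rangle_j\,dt.
\end{equation}
Moreover, for $|\alpha|\in\{1,2\}$,
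\begin{align}
\langle h\rangle_j&\leq C2^{(\frac dq-1)j}\|h\|_{L^q},\label{H1j}\\
\langle\dS_{j-4}b\;\partial^\alpha\dD_jh\rangle_j&\leq C2^{\frac{2j}{r'}}|b|_{-1+\frac2r}\|\dD_jh\|_{Y(j)}.\label{H2j}
\end{align}
\end{lemm}
\begin{proof}
The function $NU_j(N^2t,Nx)$ solves the linear system with Mach number $1/N$. Duhamel's formula and Minkowski's inequality give the first two assertions. Estimate \eqref{H1j} is \eqref{H1} rescaled. For \eqref{H2j}, note that
\[
(\dS_{j-4}b\;\partial^\alpha\dD_jh)^{[j]}=2^{(1+|\alpha|)j}\,\dS_{-4}b^{[j]}\;\partial^\alpha(\dD_jh)^{[j]},\qquad|b^{[j]}|_{-1+\frac2r}=2^{-\frac{2j}r}|b|_{-1+\frac2r}.
\]
Since $\partial^\alpha\tD_0$ is uniformly bounded on $Y_N$, the claim follows from \eqref{H2}.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlin}
Let $w$ be divergence free and put $v=u-w$, so that $\QQ v=\QQ u$. For $\eps=1$, the right-hand sides of \eqref{eq:re} are $f$ and $\widetilde g-w\cdot\nabla w$, where
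\[
f=-u\cdot\nabla a-a\div u,\qquad
\widetilde g=-v\cdot\nabla w-u\cdot\nabla v-\mathcal J(a)\mathcal Lu-\mathcal K(a)\nabla a.
\]
All estimates in this section are at a fixed time. For $\nu\in\{0,\eta\}$, set
\[
\Phi=(|a|_0+|u|_0+|w|_0)(|a|_0+|v|_0)+|a|_0|u|_1,\qquad
y_\nu=\sum_{j\leq-2}2^{(\nu+\frac2{r'})j}\|U_j\|_{Y(j)}.
\]

\begin{lemm}\label{lem:nonlin}
Let $(p,q,r,\eta)$ be admissible and $|a|_0\leq c_0$. Then
\begin{gather}
|(f,\widetilde g)|_{-1}+\sum_j2^{\frac dpj}\|\dD_jf+u\cdot\nabla a_j\|_{L^p}+\|\div u\|_{L^\infty}|a|_0\leq C\Phi,\label{N1}\\
\sum_{j\leq-2}2^{\nu j}\langle\dD_j(f,\QQ\widetilde g)\rangle_j\leq C\Phi+C|(a,u)|_{-1+\frac2r}\,y_\nu,\label{N2}\\
\sum_{j\leq-2}\langle\dD_j(f,\QQ\widetilde g)\rangle_j\leq C\Phi+C|(a,u)|_{-1}|(a,u)|_0,\label{N3}\\
\|\QQ(w\cdot\nabla w)\|_{\dB^{\frac dq-1}_{q,1}}\leq C|w|_0^2.\label{N4}
\end{gather}
\end{lemm}
\begin{proof}
Estimate \eqref{N1} follows from Lemma \ref{lem:std} and the identity
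\[
\dD_jf+u\cdot\nabla a_j=[u\cdot\nabla,\dD_j]a-\dD_j(a\div u).
\]
Estimate \eqref{N4} is Lemma \ref{lem:comm} with $A=\QQ$ and $(b,h)=(w^k,\partial_kw)$. The explicit term there vanishes because $\QQ w=0$.

Next we apply Lemma \ref{lem:comm} with $A=I$ to the pairs $(u^k,\partial_ka)$ and $(a,\div u)$. We apply it with $A=\QQ$ to the pairs
\[
(v^k,\partial_kw),\quad(u^k,\partial_kv),\quad(\mathcal J(a),\mathcal Lu),\quad(\mathcal K(a),\nabla a).
\]
Since $\QQ w=0$ and $\QQ\mathcal L=\Delta\QQ$, we obtain
\begin{align*}
-\dD_jf&=\dS_{j-4}u\cdot\nabla a_j+\dS_{j-4}a\,\div u_j+R_j,\\
-\dD_j\QQ\widetilde g&=\dS_{j-4}u\cdot\nabla u_j+\dS_{j-4}\mathcal J(a)\,\Delta u_j+\dS_{j-4}\mathcal K(a)\,\nabla a_j+R_j',
\end{align*}
where $\sum_j2^{(d/q-1)j}\|(R_j,R'_j)\|_{L^q}\leq C\Phi$. By \eqref{H1j}, the remainders contribute at most $C\Phi$ to \eqref{N2} and \eqref{N3}.

Every other term has the form $\dS_{j-4}b\;\partial^\alpha U_j$, where $|\alpha|\in\{1,2\}$ and $b$ is one of $u^k$, $a$, $\mathcal J(a)$, $\mathcal K(a)$. Thus \eqref{H2j} and Lemma \ref{lem:std}(2) give \eqref{N2}. Alternatively, \eqref{H1j} and \eqref{low-m} give
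\[
\langle\dS_{j-4}b\;\partial^\alpha U_j\rangle_j\leq C|b|_{-1}2^{(\frac dp+1)j}\|U_j\|_{L^p}\qquad(j\leq-2),
\]
which proves \eqref{N3}.
\end{proof}

Estimate \eqref{N3} will only be used to show that our norms are finite on bounded time intervals.

\section{A priori estimates}\label{sec:apriori}
We recall the local theory.

\begin{lemm}[\cite{D14}]\label{lem:lwp}
Let $2\leq p<2d$, $a_0\in\cB^0$, $u_0\in\cB^{-1}$ and $\inf(1+a_0)>0$. Then \eqref{eq:re} with $\eps=1$ has a unique maximal solution
\[
a\in C([0,T^*);\cB^0),\qquad u\in C([0,T^*);\cB^{-1})\cap L^1_{\rm loc}([0,T^*);\cB^1),
\]
with $1+a$ bounded away from zero on compact time intervals.
\end{lemm}

If also $a_0\in\cB^{-1}$, then $a\in C([0,T^*);\cB^{-1})$, because $\partial_ta=-\div((1+a)u)$ belongs to $L^2_{\rm loc}([0,T^*);\cB^{-1})$.

Fix an admissible quadruple, and let $w$ be as in Theorem \ref{thm:stab}. Put $W=(0,\QQ(w\cdot\nabla w))$. We measure the data by
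\begin{equation}\label{delta}
\begin{split}
\delta={}&\sum_{j\leq-2}2^{\eta j}\Big(\langle U_j(0)\rangle_j+\int_0^\infty\langle\dD_jW\rangle_j\,dt\Big)\\
&+|a_0|^h_0+|\QQ u_0|^h_{-1}+\int_0^\infty|W|^h_{-1}\,dt+|\PP u_0-w(0)|_{-1},
\end{split}
\end{equation}
and the solution by
\[
X(T)=\sum_{j\leq-2}2^{\eta j}\|U_j\|_{Z(j,T)}+\|a\|^h_{\tL\cB^0\cap L^1_T\cB^0}+\|\QQ u\|^h_{\tL\cB^{-1}\cap L^1_T\cB^1}+\|\PP v\|_{\tL\cB^{-1}\cap L^1_T\cB^1}.
\]
Interpolating in time on each block and using Minkowski's inequality, we find
\begin{equation}\label{control}
\|a\|_{\tL\cB^0}+\|(a,v)\|_{L^2_T\cB^0\cap L^r_T\cB^{-1+\frac2r}}+\|v\|_{L^1_T\cB^1}+\|y_\eta\|_{L^{r'}(0,T)}\leq CX(T).
\end{equation}
In the same way, $|a_0|_0\leq C\delta$.

\begin{prop}\label{prop:global}
There are $\delta_0,C_K>0$, depending only on $K$ and the fixed parameters, with the following property. If $a_0\in\cB^{-1}\cap\cB^0$, $u_0\in\cB^{-1}$ and $\delta\leq\delta_0$, then the solution is global, $\sup_t|a|_0\leq c_0$, and
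\begin{equation}\label{global}
X(\infty)+\int_0^\infty\Phi\,dt\leq C_K\delta.
\end{equation}
If moreover $w=0$, $\PP u_0=0$ and $U_j(0)=0$ for all $j\geq-1$, then
\begin{equation}\label{quad}
\|(a,u)-G(\cdot)U(0)\|_{L^2(\cB^0)}\leq C\delta^2.
\end{equation}
\end{prop}
\begin{proof}
For small $\delta_0$ we have $|a_0|_0\leq c_0/2$, so Lemma \ref{lem:lwp} applies. Let $T<T^*$ be such that $|a|_0\leq c_0$ on $[0,T]$. The right-hand side of \eqref{N3} is integrable on $(0,T)$. By \eqref{duh}, the low frequency part of $X(T)$ is therefore finite, and $y_\eta\in L^{r'}(0,T)$. Consequently
\[
M(t)=\delta+\int_0^t\Psi\,d\tau,\qquad\Psi=\Phi+|(a,u)|_{-1+\frac2r}\,y_\eta,
\]
is finite and continuous on $[0,T]$.

The incompressible part solves
\begin{equation}\label{eq:v}
\partial_t\PP v-\mu\Delta\PP v=\PP\widetilde g.
\end{equation}
We estimate it by Lemma \ref{lem:std}(4) and \eqref{N1}. For the high acoustic frequencies we use Lemma \ref{lem:high} with $b=u$, and \eqref{N1}. For the low ones we use \eqref{duh} and \eqref{N2} with $\nu=\eta$. Altogether,
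\begin{equation}\label{XM}
X(t)\leq C_1M(t)\qquad(0\leq t\leq T).
\end{equation}
For an interval $I$, put $\omega(I)=\|w\|_{L^1(I;\cB^1)\cap L^2(I;\cB^0)\cap L^r(I;\cB^{-1+2/r})}$. Substitute $u=v+w$ in $\Psi$. H\"older's inequality, \eqref{control} and \eqref{XM} give
\begin{equation}\label{incr}
M(t_2)-M(t_1)\leq C_2\big(M(t_2)+\omega((t_1,t_2))\big)M(t_2)\qquad(0\leq t_1<t_2\leq T).
\end{equation}

By interpolation, $\omega((0,\infty))\leq CK$. Since the three time exponents are finite, we can divide $[0,\infty)$ into at most $n=n(K)$ intervals on each of which $C_2\omega\leq1/4$. As long as $|a|_0\leq c_0$ and $C_2M\leq1/4$, inequality \eqref{incr} shows that $M$ at most doubles on each of these intervals. Hence $M\leq2^n\delta$. By \eqref{control} and \eqref{XM}, we then have $|a|_0\leq C2^n\delta$. If $\delta_0$ is small, these bounds give $|a|_0\leq c_0/2$ and $C_2M\leq1/8$. By continuity, they hold on all of $[0,T^*)$.

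Suppose that $T^*<\infty$. The equations and these bounds show that $\partial_t(a,u)\in L^1(0,T^*;\cB^{-1})$. Thus $(a,u)(t)$ converges in $\cB^{-1}$ as $t\uparrow T^*$. Since
\[
\sum_j2^{dj/p}\sup_{t<T^*}\|a_j(t)\|_{L^p}<\infty,
\]
the function $a(t)$ also converges in $\cB^0$, and its limit has norm at most $c_0$. Lemma \ref{lem:lwp} then extends the solution beyond $T^*$, a contradiction. This proves \eqref{global}.

Under the additional assumptions, $G(t)U(0)$ has no blocks with $j\geq-1$. The estimates used for \eqref{XM} then bound the left-hand side of \eqref{quad} by $C\int_0^\infty\Psi\,dt$. By \eqref{incr} with $\omega=0$, this is at most $C\delta^2$.
\end{proof}

The rate of convergence will come from the following bound at lower regularity.

\begin{prop}\label{prop:rate}
In the setting of Proposition \ref{prop:global}, assume that $0<\eta<\min\{1,2d/p-1\}$, that $w(0)=\PP u_0$, and that
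\[
D_0=\sum_{j\leq-2}2^{(\frac dq-1)j}\|U_j(0)\|_{L^q}<\infty.
\]
Then
\[
\|U\|_{L^2(\cB^{-\eta})}+\|\PP v\|_{L^\infty(\cB^{-1-\eta})\cap L^1(\cB^{1-\eta})}\leq C_K(1+D_0).
\]
\end{prop}
\begin{proof}
Let $X_0(T)=\sum_{j\leq-2}\|U_j\|_{Z(j,T)}$. It is finite for $T<\infty$, by Lemma \ref{lem:low}, \eqref{N3} and \eqref{N4}. Using \eqref{N2} with $\nu=0$ in place of \eqref{N3}, we get
\[
\|y_0\|_{L^{r'}(0,T)}\leq X_0(T)\leq C_K(1+D_0)+C\int_0^T|(a,u)|_{-1+\frac2r}\,y_0\,dt.
\]
By \eqref{global}, $\|(a,u)\|_{L^r(\cB^{-1+2/r})}\leq C_K$. Divide $[0,\infty)$ into at most $C_K$ intervals on which $C$ times this norm is at most $1/2$. The right-hand side above at most doubles on each interval, so $X_0(\infty)\leq C_K(1+D_0)$. Adding the high frequency bounds from \eqref{global}, we obtain
\begin{equation}\label{shift}
\|a\|_{L^\infty(\cB^{-\eta})}+\|U\|_{L^2(\cB^{-\eta})}\leq C_K(1+D_0).
\end{equation}

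The term $\mathcal K(a)\nabla a$ is a gradient, and $-1-\eta>-2d/p$. Hence Lemma \ref{lem:std} gives
\[
|\PP\widetilde g|_{-1-\eta}\leq C(|u|_0+|w|_0)|v|_{-\eta}+C|a|_{-\eta}|u|_1.
\]
For finite $T$ we have $\PP v\in L^\infty_T\cB^{-1}\cap L^2_T\cB^0\subset L^2_T\cB^{-\eta}$. By \eqref{eq:v}, \eqref{shift} and $\PP v(0)=0$,
\[
\|\PP v\|_{L^\infty_T\cB^{-1-\eta}\cap L^1_T\cB^{1-\eta}}\leq C_K(1+D_0)+C\int_0^T(|u|_0+|w|_0)|\PP v|_{-\eta}\,dt.
\]
The left-hand side controls $\|\PP v\|_{L^2_T\cB^{-\eta}}$. The same subdivision argument, now applied to $|u|_0+|w|_0\in L^2(0,\infty)$, finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:pf}
We use the change of variables
\begin{equation}\label{scaling}
(a,u,\widetilde w)(t,x)=\eps\,(a^\eps,u^\eps,w)(\eps^2t,\eps x).
\end{equation}
It transforms \eqref{eq:re} into the same system with Mach number $1$, and it preserves \eqref{eq:NS}. Up to constants independent of $\eps$, it multiplies the $L^{\bar r}(\cB^s)$ norm by $\eps^{1+s-2/\bar r}$. Below, $\delta$ denotes the quantity \eqref{delta} for the rescaled data and $\widetilde w$.

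\begin{proof}[Proof of Theorem \ref{thm:stab}]
The quadruple is admissible by Proposition \ref{prop:adm}(a). A block $j$ of the rescaled data involves only the original blocks $k$ with $|k-j+\log_2\eps|<2$. In particular, the blocks $j\leq-2$ involve only $2^k<1/\eps$. By \eqref{H1j} and Bernstein's inequality,
\[
\delta\leq C\mathcal D^\eps,\qquad D_0\leq C\|(a_0,\QQ u_0)\|^{\ell;1/\eps}_{\dB^{d/q-1}_{q,1}}.
\]
Proposition \ref{prop:global} and \eqref{control} give the global solution and the first estimate, all of whose norms are invariant under \eqref{scaling}. Uniqueness follows from Lemma \ref{lem:lwp}. The norms in Proposition \ref{prop:rate} are multiplied by $\eps^{-\eta}$ under \eqref{scaling}, which gives the bound for $\mathcal R^\eps_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $|w\cdot\nabla w|_{-1}\leq C|w|_{-1}|w|_1$, Gronwall's inequality shows that $w\in L^\infty(\cB^{-1})$. So $K$ is finite.

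Assume \eqref{range}. If $d=2$, then \eqref{pq} holds and we can choose $r,\eta$ as in \eqref{reta}. If $d\geq3$, define $\widetilde q\geq q$ by
\[
\frac12-\frac1{\widetilde q}=\widetilde\kappa:=\max\Big\{\kappa,\ \frac12-\frac2p,\ \sigma-\frac1d\Big\}.
\]
Each of these three numbers is less than $\min\{\frac1{2d},\frac\sigma2\}$:
\begin{itemize}
\item for the first, this is \eqref{range};
\item for the second, it follows from $p<\frac{4d}{d-1}\leq6$;
\item for the third, it follows from $\sigma<\frac3{2d}$.
\end{itemize}
Hence $(p,\widetilde q)$ satisfies \eqref{pq}, and
\[
(d-1)\widetilde\kappa<\min\Big\{\frac1{\widetilde q},\frac{d-1}2\sigma\Big\}.
\]
We can therefore choose $r,\eta$ satisfying \eqref{reta} for $(p,\widetilde q)$. By embedding, (A1) holds with $\widetilde q$, and we rename $\widetilde q$ as $q$. In all dimensions, we take $\eta<2d/p-1$.

By (A1) and \eqref{N4},
\[
(a_0,\QQ u_0)\in\dB^{\frac dq-1}_{q,1},\qquad\QQ(w\cdot\nabla w)\in L^1(\dB^{\frac dq-1}_{q,1}).
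\]
Dominated convergence for series shows that $\mathcal D^\eps\to0$ as $\eps\to0$. Theorem \ref{thm:stab} now gives the global solution, \eqref{conv} and \eqref{rate}.

It remains to treat the endpoint for $d\geq5$. We use the quadruple of Proposition \ref{prop:adm}(b). By Proposition \ref{prop:global}, it suffices to show that $\delta\to0$. The high frequency terms in \eqref{delta} tend to zero as before. For the low frequency terms, consider the seminorms
\[
\Gamma_\eps(h)=\sum_{j\leq-2}\big\langle\dD_j(\eps h(\eps\,\cdot))\big\rangle_j.
\]
By \eqref{H1j}, $\Gamma_\eps(h)\leq C\|h\|_{\dB^{d/q-1}_{q,1}}$. If $h$ is a Schwartz function with compact spectrum away from the origin, the second bound in \eqref{two} gives $\Gamma_\eps(h)\leq C_h\eps^\beta$. Such functions are dense, so $\Gamma_\eps(h)\to0$ for every $h\in\dB^{d/q-1}_{q,1}$. The low frequency terms in \eqref{delta} equal
\[
\Gamma_\eps\big((a_0,\QQ u_0)\big)+\int_0^\infty\Gamma_\eps\big((0,\QQ(w\cdot\nabla w)(t))\big)\,dt.
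\]
They tend to zero by \eqref{N4} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We use a standing wave. Let
\[
\Omega(x)=\int_{S^{d-1}}e^{ix\cdot\theta}\,d\theta.
\]
This function is real, solves $-\Delta\Omega=\Omega$, and has spectrum in the unit sphere. It satisfies the classical bound $|\Omega(x)|\leq C(1+|x|)^{-(d-1)/2}$. Hence $\Omega\in\dB^s_{q,1}$ for all $s\in\R$ and all $q>2d/(d-1)$.

Since $d\geq3$, we can fix $p$ with
\[
\frac{2d}{d-1}<p<\min\Big\{4,\frac{2d}{d-2}\Big\}.
\]
We use the admissible quadruple of Proposition \ref{prop:adm}(c), for which $Y_N=L^p$ and $\eta=0$. Take $a_0=\zeta\Omega$ with a small constant $\zeta>0$, and $u_0=0$, $w=0$. The solution of the linear part of \eqref{eq:re} is
\[
a_L=\zeta\alpha(t)\Omega,\qquad u_L=\zeta\eps\alpha'(t)\nabla\Omega,
\]
where $\alpha''+\alpha'+\eps^{-2}\alpha=0$, $\alpha(0)=1$ and $\alpha'(0)=0$. For $\eps\leq1/8$ we have $|\alpha|+\eps|\alpha'|\leq Ce^{-t/2}$. Uniformly on $[0,1]$,
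\begin{equation}\label{alpha}
\alpha(t)=e^{-t/2}\cos(t/\eps)+O(\eps),\qquad\eps\alpha'(t)=-e^{-t/2}\sin(t/\eps)+O(\eps).
\end{equation}

After the rescaling \eqref{scaling}, the data have spectrum in $\{|\xi|=\eps\}$. At most two blocks are nonzero, and they have $j\leq-2$ and $2^j\sim\eps$. The explicit formula for $(a_L,u_L)$, together with $\Omega,\nabla\Omega\in L^p$, gives $\delta\leq C\zeta$ uniformly in $\eps$. For small $\zeta$, Proposition \ref{prop:global} yields a global solution for every $\eps\leq1/8$. By \eqref{quad} and $\cB^0\hookrightarrow L^\infty$,
\[
\|(a^\eps-a_L,u^\eps-u_L)\|_{L^2(L^\infty)}\leq C\zeta^2.
\]
By \eqref{alpha}, both $\int_0^1|\alpha|\,dt$ and $\int_0^1\eps|\alpha'|\,dt$ converge to $\frac2\pi\int_0^1e^{-t/2}\,dt>0$. Neither $\Omega$ nor $\nabla\Omega$ vanishes identically on the unit ball. Both lower limits in the theorem are therefore at least $c\zeta-C\zeta^2$, with $c,C>0$ independent of $\zeta$. This is positive for small $\zeta$.
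\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.
\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.
\bibitem{ChD} F. Charve and R. Danchin, \emph{A global existence result for the compressible Navier--Stokes equations in the critical $L^p$ framework}, Arch. Ration. Mech. Anal. 198 (2010), 233--271.
\bibitem{CMZ10} Q. Chen, C. Miao and Z. Zhang, \emph{Global well-posedness for compressible Navier--Stokes equations with highly oscillating initial velocity}, Comm. Pure Appl. Math. 63 (2010), 1173--1224.
\bibitem{CMZ15} Q. Chen, C. Miao and Z. Zhang, \emph{On the ill-posedness of the compressible Navier--Stokes equations in the critical Besov spaces}, Rev. Mat. Iberoam. 31 (2015), 1375--1402.
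\bibitem{CG} R. Chen and Z. Guo, \emph{Heat-wave semigroup estimates and the compressible Navier--Stokes equations}, arXiv:2611.22127.
\bibitem{D00} R. Danchin, \emph{Global existence in critical spaces for compressible Navier--Stokes equations}, Invent. Math. 141 (2000), 579--614.
\bibitem{D02} R. Danchin, \emph{Zero Mach number limit in critical spaces for compressible Navier--Stokes equations}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 27--75.
\bibitem{D14} R. Danchin, \emph{A Lagrangian approach for the compressible Navier--Stokes equations}, Ann. Inst. Fourier 64 (2014), 753--791.
\bibitem{DH} R. Danchin and L. He, \emph{The incompressible limit in $L^p$ type critical spaces}, Math. Ann. 366 (2016), 1365--1402.
\bibitem{DX} R. Danchin and J. Xu, \emph{Optimal time-decay estimates for the compressible Navier--Stokes equations in the critical $L^p$ framework}, Arch. Ration. Mech. Anal. 224 (2017), 53--90.
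\bibitem{FZZ} D. Fang, T. Zhang and R. Zi, \emph{Global solutions to the isentropic compressible Navier--Stokes equations with a class of large initial data}, SIAM J. Math. Anal. 50 (2018); arXiv:1608.06447.
\bibitem{F} M. Fujii, \emph{Low Mach number limit of the global solution to the compressible Navier--Stokes system for large data in the critical Besov space}, Math. Ann. 388 (2024); arXiv:2210.08743. Numbering refers to the arXiv version.
\bibitem{FL} M. Fujii and Y. Li, \emph{Low Mach number limit for the global large solutions to the 2D Navier--Stokes--Korteweg system in the critical $\widehat{L^p}$ framework}, arXiv:2410.08493.
\bibitem{GSY} Z. Guo, Z. Song and M. Yang, \emph{Global well-posedness for the 3D compressible Navier--Stokes equations in optimal Besov space}, arXiv:2509.17005.
\bibitem{GWZ} L. Guth, H. Wang and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. 192 (2020), 551--581.
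\bibitem{Has} B. Haspot, \emph{Existence of global strong solutions in critical spaces for barotropic viscous fluids}, Arch. Ration. Mech. Anal. 202 (2011), 427--460.
\bibitem{HPZ} J. Huang, M. Paicu and P. Zhang, \emph{Global solutions to 2-D inhomogeneous Navier--Stokes system with general velocity}, J. Math. Pures Appl. 100 (2013); arXiv:1212.3916.
\bibitem{IO} T. Iwabuchi and T. Ogawa, \emph{Ill-posedness for the compressible Navier--Stokes equations under barotropic condition in limiting Besov spaces}, J. Math. Soc. Japan 74 (2022), 353--394.
\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.
\bibitem{LLLY} C. Li, M. Li, Y. Li and M. Yang, \emph{Low Mach number limit for large-data solutions of the rotating compressible Navier--Stokes equations}, arXiv:2612.09324.
\bibitem{Og} S. Ogino, \emph{Strong convergence of low Mach number limit for the compressible Navier--Stokes equations in the scaling critical spaces}, as described in \cite{LLLY}.
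\bibitem{Roz} J. Rozendaal, \emph{Local smoothing and Hardy spaces for Fourier integral operators}, arXiv:2106.05101.
\bibitem{RS} J. Rozendaal and R. Schippa, \emph{Nonlinear wave equations with slowly decaying initial data}, arXiv:2203.06412.
\bibitem{SSS} A. Seeger, C. D. Sogge and E. M. Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. 134 (1991), 231--251.
\bibitem{Wang} X. Wang, \emph{OpenAI's proof of the local smoothing conjecture: a harmonic analytic perspective}, arXiv:2611.30274.
\end{thebibliography}
\end{document}
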